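# Does Hall drag in Coulomb coupled quantum wells go as $T^4$?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Hall transresistivity of two Coulomb-coupled quantum wells in a classical magnetic field, for an energy-dependent transport time $\tau$ and any value of $T\tau$. The accepted result is a $T^4$ law, with a Hall drag angle of order $(T/\varepsilon_F)^2$. We show that this is only a subleading correction when the spacing $d$ satisfies $k_Fd\gg1$. The leading Hall drag falls off as $d^{-2}$, up to logarithms, rather than $d^{-4}$. It goes as $T^2\ln(1/T)$ for $T\tau\ll1$ and as $T^4\ln(1/T)$ for $T\tau\gg1$. In the second regime it exceeds the accepted result by $(k_Fd)^2$ times a logarithm, has the opposite sign, and is proportional to the interlayer heat conductance. We also find its reduction by intralayer electron–electron collisions.

## I. Introduction

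A current $\mathbf J_1$ in one quantum well induces an electric field $\mathbf E_2=\rho_{21}\mathbf J_1$ in an open-circuited well nearby [1]. For parabolic bands and a constant transport time, a perpendicular magnetic field does not rotate $\mathbf E_2$ away from $\mathbf J_1$ [2]. Hu [3] showed that an energy-dependent $\tau(\varepsilon)$ does produce such a Hall drag. For identical wells with $k_Fd\gg1$ he obtained the angle

$$\theta_{\rm Hu}=\frac{\pi^2s\Omega}{1+\Omega^2}\,\frac{T^2}{\varepsilon_F^2},\qquad s=\frac{d\ln\tau}{d\ln\varepsilon}\bigg|_{\varepsilon_F},\qquad \Omega=\omega_c\tau .\tag{1}$$

Since longitudinal drag goes as $T^2/d^4$, this means $\rho_{21}^{yx}\propto T^4/d^4$. The $T^4$ law is still the one quoted for ballistic samples in classical fields [1,4].

Larger Hall drag has been found in other settings. In the diffusive regime, von Oppen, Simon and Stern [5] expressed drag through density derivatives of the conductivity tensors, so that its Hall and longitudinal parts can be comparable. Separated Landau levels were treated in Ref. [6]. Song and Levitov [7] obtained Hall drag in graphene from temperature gradients in a finite sample. Closest to our work, Messica and Gutman [4] recognized that the energy dependence of the drift affects the drag force through the parameter $Td/v$, where $v$ is the Fermi velocity. They noted that Hall drag is linear in $T$ above $v/d$, and retained the $T^4$ law below it.

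In this paper we return to Hu's system. We first reproduce Eq. (1) and identify two contributions that it omits. We then express the drag through the Boltzmann response at finite wavevector and frequency, which includes both. The main result, Eq. (18), gives the Hall drag of two wells, not necessarily identical, at any $T\tau$. We evaluate its two limits, including constants under the logarithms, and finally include intralayer collisions.

## II. Fallacious argument for a $T^4$ law

We set $\hbar=k_B=1$ and write vectors in the plane as complex numbers. An isotropic tensor is then the number $\rho=\rho^{xx}+i\rho^{yx}$. In a uniform field $E$, carriers of energy $\varepsilon$ drift with velocity $(e/m)g(\varepsilon)E$, where

$$g=\frac1z,\qquad z=\gamma+i\omega_c,\qquad \gamma=\frac1{\tau(\varepsilon)},\qquad \alpha\equiv\frac{d\ln g}{d\ln\varepsilon}\bigg|_{\varepsilon_F}=\frac{s}{1+i\Omega},\tag{2}$$

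and $\omega_c=eB/m$. To second order in the screened interlayer interaction $W$,

$$\rho_{21}=-\frac{1}{8\pi^2e_1e_2n_1n_2T}\int_0^\infty\! d\omega\int_0^\infty\! dq\;\frac{q^3|W|^2\,Y_1Y_2}{\sinh^2(\omega/2T)} .\tag{3}$$

Here $e_i$ and $n_i$ are the charge and density in layer $i$. If interlayer collisions are described by the golden rule for free carriers [3,8], each layer has

$$Y=\frac{2\pi}{[g]_1}\int\!\frac{d^2k}{(2\pi)^2}\,(f_{\mathbf k}-f_{\mathbf k+\mathbf q})\,\delta(\varepsilon_{\mathbf k+\mathbf q}-\varepsilon_{\mathbf k}-\omega)\left[\frac{g_++g_-}{2}+\frac{m\omega}{q^2}(g_+-g_-)\right].\tag{4}$$

In this formula $f$ is the Fermi function, $g_-=g(\varepsilon_{\mathbf k})$, $g_+=g(\varepsilon_{\mathbf k}+\omega)$, and $[g]_p$ is the average of $g$ with weight $-\varepsilon^p\partial_\varepsilon f$. The bracket is $\mathbf q\cdot[(\mathbf k+\mathbf q)g_+-\mathbf kg_-]/q^2$, simplified with $\mathbf q\cdot(\mathbf k+\mathbf q/2)=m\omega$. For constant $g$, $Y$ is the imaginary part of the polarizability $\chi$.

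At low $T$ the collisions look almost elastic, so it is tempting to put $\omega=0$ in $Y/{\rm Im}\chi$. For $q\ll k_F$ the delta function supplies a weight $\varepsilon^{-1/2}$, and the Sommerfeld expansion gives

$$\frac{Y}{{\rm Im}\chi}\to\frac{[g]_{-1/2}}{[g]_1}=1-\frac{\pi^2}{2}\,\alpha\,\frac{T^2}{\varepsilon_F^2}.\tag{5}$$

The phase of the square of this number is exactly Eq. (1).

This reasoning fails for two reasons. First, the last term of Eq. (4) has relative size $2\alpha\omega^2/(vq)^2$. With $\omega\sim T$ and $q\lesssim1/d$, it exceeds the correction in Eq. (5) by at least $(k_Fd)^2$. Second, Eq. (4) lets a carrier travel in a straight line across a wavelength of the fluctuating potential. Scattering and cyclotron bending over that distance give $Y$ a phase which survives as $T\to0$. Both effects grow at small $q$, so we need $Y$ for all $q\ll k_F$.

## III. Formalism

We consider thin, spin-degenerate parabolic layers with density of states $\nu=m/\pi$, Thomas–Fermi wavevector $\kappa$ and mean free path $\ell=v\tau$. We work in the quasiclassical limit, where $1/d$, $1/\ell$ and $T/v$ are small compared with $k_F$. This limit discards the correction in Eq. (5).

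Until Sec. IV C, intralayer scattering is elastic. It has an arbitrary smooth angular kernel with total rate $1/\tau_s$. The collision operator $C$ has eigenvalue $\gamma^{(l)}$ on $e^{\pm il\vartheta}$, with $\gamma^{(0)}=0$ and $\gamma^{(1)}=\gamma$.

As in Ref. [3], the field is nonquantizing, $|\omega_c|\tau_s\ll1$, and we drop terms of order $e^{-\pi/|\omega_c|\tau_s}$. This allows $\Omega\sim1$ for small-angle scattering. It involves no approximation in the part linear in $B$.

We use the following standard result [2,5,6,9]. To second order in $W$, the transconductivity is an integral over the product of the two layers' rectification vectors, one of them taken at $-B$. Define $Y$ by the dc current that a potential energy $\phi e^{iqX-i\omega t}+{\rm c.c.}$, varying along the $X$ axis, drives in one layer:

$$J=2|\phi|^2\,q\,\frac{e\,g(\varepsilon_F)}{m}\,Y(q,\omega).\tag{6}$$

Reflection in the direction of $\mathbf q$ sends $B\to-B$ and $Y\to Y^*$. The angular average of the two vectors is therefore proportional to $g_1g_2Y_1Y_2$. Multiplication by $-\rho_{11}\rho_{22}$ removes $g_1g_2$ and gives Eq. (3), now for any $q\ell$.

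We take $W$ in the dynamic random phase approximation,

$$W^{-1}=e^{qd}\left(V^{-1}+\chi_1+\chi_2\right)+2V\chi_1\chi_2\sinh qd,\qquad V=\frac{\kappa_i}{\nu_iq}.\tag{7}$$

### A. $Y$ in a $B$-field

Let $Q=qv$, and let $\langle\cdots\rangle$ denote the average over the direction $\vartheta$ of $\mathbf k$. Write the first-order change of the distribution as $\delta f=-(\partial_\varepsilon f)\,\psi\, e^{iqX-i\omega t}+{\rm c.c.}$ The Boltzmann equation is $L\psi=-iQ\phi\cos\vartheta$, with

$$L=-i\omega+iQ\cos\vartheta-\omega_c\partial_\vartheta+C .\tag{8}$$

Its solution is $\psi=-\phi(1+i\omega G)$, where $LG=1$. With $G_l=\langle e^{il\vartheta}G\rangle$, the polarizability is

$$\chi=\nu x,\qquad x=1+i\omega G_0 .\tag{9}$$

Below, single and double primes denote real and imaginary parts.

At second order, the uniform dc distribution has the source $-\overline{F\,\partial_{k_x}\delta f}$. Here $F$ is the force exerted by the potential, and the bar is the average over space and time. A source at momentum $\mathbf k$ yields the current $(e/m)(k_x+ik_y)g(\varepsilon)$. We integrate by parts, using

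$$\partial_{k_x}[(k_x+ik_y)g]=g\,(1+\alpha+\alpha e^{2i\vartheta}),\qquad \overline{F\psi}=2q\omega|\phi|^2G' .$$

Comparison with Eq. (6) gives

$$Y=\nu\omega\left\langle(1+\alpha+\alpha e^{2i\vartheta})\,G'\right\rangle=\nu\omega\left[(1+\alpha)G_0'+\frac\alpha2\,(G_2+G_{-2}^*)\right].\tag{10}$$

A second form will be useful. Put $c=\langle G\cos\vartheta\rangle$ and $S=\langle G\sin\vartheta\rangle$. The average of $LG=1$ gives $c=x/(iQ)$. The imaginary part of $LG=1$, multiplied by $e^{i\vartheta}$ and averaged, gives

$$Q\langle\cos\vartheta\,e^{i\vartheta}G'\rangle=\omega(c'+iS')-z(c''+iS'').$$

Since $1+e^{2i\vartheta}=2\cos\vartheta\,e^{i\vartheta}$ and $\alpha z=s\gamma$, we obtain

$$\frac Y\nu=x''\left(1+\frac{2\alpha\omega^2}{Q^2}\right)+\frac{2s\gamma\omega}{Q^2}\,x'+\frac{2i\omega}{Q}\left(\alpha\omega S'-s\gamma S''\right).\tag{11}$$

Equations (10) and (11) are exact consequences of the Boltzmann equation.

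Now define $N=Y/(\nu|x|^2)$. Let $\langle\cdots\rangle_T$ be the average over $\omega>0$ with weight $\omega^2/\sinh^2(\omega/2T)$. Equations (3) and (7) become

$$\rho_{21}=-\rho_0\,\frac{2v_1v_2d^4}{3\zeta(3)}\left\langle\frac1{\omega^2}\int_0^\infty\frac{dq\;q^5\,N_1N_2}{\sinh^2(qd)\,|1+\eta|^2}\right\rangle_T,\tag{12}$$

$$\eta=\frac{q}{1-e^{-2qd}}\left[\frac1{\kappa_1x_1}+\frac1{\kappa_2x_2}+\frac{q}{\kappa_1\kappa_2x_1x_2}\right],\qquad \rho_0=\frac{\zeta(3)\,T^2}{16\,e_1e_2n_1n_2\kappa_1\kappa_2v_1v_2d^4}.\tag{13}$$

We assume $\kappa_id\gg1$ and drop relative corrections of order $1/\kappa d$.

### B. Energy-independent $\tau$

For $s=0$, Eq. (11) gives $Y={\rm Im}\chi$, which is real. There is then no Hall drag at any $q\ell$, in agreement with Ref. [2]. For $d\ll\ell$ and $T\ll v/d$ one has $N\simeq\omega/Q$ and $\eta\simeq0$, so that $\rho_{21}=-\rho_0$. This is the standard ballistic result [1].

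### C. Energy-dependent $\tau$

Let $\lambda_\omega=\max(\omega,\gamma)$. In all error estimates we hold fixed $s$, $\Omega$, the shape of the scattering kernel, and the ratios between the parameters of the two layers.

*Short wavelengths, $Q\gg\lambda_\omega$.* Write $C=1/\tau_s-K$, where $K$ is the in-scattering kernel. Expand $L^{-1}$ in $K$ and $\omega_c\partial_\vartheta$ around

$$R=(\tau_s^{-1}-i\omega+iQ\cos\vartheta)^{-1},\qquad \langle R\rangle=1/r,\qquad r^2=(\tau_s^{-1}-i\omega)^2+Q^2 .$$

The zeros of $\cos\vartheta$ are simple, so $\langle hR^j\rangle=O(Q^{-j})$ for any smooth $h(\vartheta)$. Moreover $\partial_\vartheta R=iQ\sin\vartheta\,R^2$, and $K$ is smooth. Each further order of the expansion therefore costs a factor $\lambda_\omega/Q$. In particular, $G_0=Q^{-1}[1+O(\lambda_\omega/Q)]$.

By reflection symmetry $S$ is odd in $\omega_c$. Its leading term is

$$\omega_c\langle\sin\vartheta\,R\,\partial_\vartheta R\rangle=-\frac{\omega_c}{2}\langle\cos\vartheta\,R^2\rangle=\frac{i\omega_cQ}{2r^3}\simeq\frac{i\omega_c}{2Q^2}.\tag{14}$$

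Substitution in Eq. (11) gives, each with relative error $O(\lambda_\omega/Q)$,

$${\rm Re}\,N=\frac\omega Q,\qquad {\rm Im}\,N=-\frac{s\Omega\,\omega}{Q^3}\left[\gamma^2+\frac{2\omega^2}{1+\Omega^2}\right].\tag{15}$$

The two terms in the bracket are the two effects of Sec. II. Neither depends on the angular form of the scattering.

*Long wavelengths, $Q\ll\lambda_\omega$.* The harmonics obey

$$p_lG_l+\tfrac{i}{2}Q\,(G_{l+1}+G_{l-1})=\delta_{l0},\qquad p_l=\gamma^{(|l|)}-i\omega+il\omega_c .$$

To lowest order in $Q/\lambda_\omega$,

$$G_0=\frac1{Dq^2-i\omega},\qquad x=Dq^2G_0,\qquad G_{\pm2}=-\frac{Q^2G_0}{4p_{\pm1}p_{\pm2}},\qquad D=\frac{v^2}{4}\left(\frac1{p_1}+\frac1{p_{-1}}\right).$$

We insert these in Eq. (10), using

$${\rm Re}\,\frac{v^2}{D}=\frac{2\gamma(\gamma^2+\omega^2+\omega_c^2)}{\gamma^2+\omega^2},\qquad \frac{v^4}{4|D|^2}=\frac{|z^2+\omega^2|^2}{\gamma^2+\omega^2}.$$

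With $\tilde z=\gamma^{(2)}+2i\omega_c$, the result is

$$N=\frac{\omega}{Q^2}\left[M(\omega)+O\!\left(\frac{\gamma Q^2}{\lambda_\omega^2}\right)\right],\tag{16}$$

$$M=\frac{1}{\gamma^2+\omega^2}\left[2\gamma(1+\alpha)(\gamma^2+\omega^2+\omega_c^2)+\alpha\omega^2\,\frac{(z+\tilde z)(z^{*2}+\omega^2)}{\tilde z^2+\omega^2}\right].\tag{17}$$

The error carries a factor $\gamma$ because $N$ vanishes for $Q<\omega$ when $C=\omega_c=0$. Note that $M=O(\gamma)$ at all frequencies. At $\omega=0$ it is $2\gamma(1+\Omega^2)(1+\alpha)$. Since $1+\alpha=d\ln\sigma/d\ln n$, this agrees with the diffusive vertex of Ref. [5].

## IV. Magnitude of Hall drag

Define $\Theta=-\rho_{21}^{yx}/\rho_0$. This is the Hall drag angle whenever $\rho_{21}^{xx}\simeq-\rho_0$, and it is to be compared with Eq. (1). Let $\lambda=\max(T,1/\tau)$ and suppose $\lambda\ll v/d$. Our main result is

$$\boxed{\begin{aligned}\Theta=-\frac{2d^2}{3\zeta(3)}\Bigg\{&\sum_{i=1,2}\frac{s_i\Omega_i}{v_i^2}\left[\frac1{\tau_i^2}+\frac{8\pi^2T^2}{5(1+\Omega_i^2)}\right]\ln\frac{v}{\lambda d}\\&-\frac{\langle{\rm Im}\,M_1M_2\rangle_T}{2v_1v_2}\,\ln\frac{\kappa d\,\lambda}{T}+O\!\left(\frac{\lambda^2}{v^2}\right)\Bigg\}.\end{aligned}}\tag{18}$$

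Either layer's parameters may be used inside the logarithms. The remainder contains no large logarithm, is odd in $B$, and vanishes when $s_1=s_2=0$.

To derive Eq. (18), we divide the $q$ integral of Eq. (12) into three ranges.

(i) For $Q\gg\lambda_\omega$ we have $x\simeq1$, so $\eta$ is negligible. By Eq. (15), ${\rm Im}\,N_1N_2\propto q^{-4}$. The integral required is

$$\int_y^\infty\frac{t\,dt}{\sinh^2t}=y\coth y-\ln(2\sinh y)=1-\ln2y+O(y^2),\tag{19}$$

with $y\sim\lambda_\omega d/v$. The errors in Eq. (15) give convergent integrals and go into the remainder. Since $\langle\omega^2\rangle_T=4\pi^2T^2/5$, this range gives the first line of Eq. (18).

(ii) For $Q\sim\lambda_\omega$, $1/x$ is bounded and $N=O(\omega/\lambda_\omega)$. This range contributes only to the remainder.

(iii) For $Q\ll\lambda_\omega$ we use Eq. (16) and $1/x=1-i\omega/Dq^2$. Then $\eta\simeq-ie^{-i\beta}q_0^2/q^2$, where

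$$q_0^2e^{-i\beta}=\frac{\omega}{2d}\sum_i\frac1{\kappa_iD_i},\qquad |\beta|<\frac\pi2,\qquad q_0^2\sim\frac{\omega\lambda_\omega}{\kappa d\,v^2}.$$

With $w=q^2/q_0^2$, the integral multiplying $M_1M_2$ is

$$\int\frac{dq}{q\,|1+\eta|^2}=\frac12\int_0^{w_1}\frac{w\,dw}{w^2-2w\sin\beta+1}\simeq\frac12\left[\ln w_1+\left(\frac\pi2+\beta\right)\tan\beta\right],\tag{20}$$

where $w_1\sim\kappa d\,\lambda_\omega/\omega$. The logarithm gives the second line of Eq. (18). The other term is the acoustic plasmon. Because $\tan\beta=O(\lambda_\omega/\gamma)$ and $M_1M_2=O(\gamma^2)$, it contributes $O(\gamma\lambda/v^2)$ to the braces.

The last term of $\eta$ matters only for $q\lesssim\omega\lambda_\omega/\kappa v^2$. It produces the optical plasmon, whose weight is smaller by a further factor $(qd)^2$. This completes the derivation.

### A. The $T\tau\ll1$ limit

From here on we take identical layers unless indices are shown. Using $M(0)=2\gamma(1+s+\Omega^2-is\Omega)$ in Eq. (18) gives

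$$\Theta=-\frac{4s\Omega}{3\zeta(3)}\,\frac{d^2}{\ell^2}\left[\ln\frac\ell d+2(1+s+\Omega^2)\ln\frac{\kappa d}{T\tau}+O(1)\right].\tag{21}$$

The Hall drag angle thus does not vanish on cooling, even for $d\ll\ell$, and $\rho_{21}^{yx}\propto T^2\ln(1/T)$. The second logarithm is the Hall counterpart of the diffusive logarithm found in longitudinal drag by Zheng and MacDonald [10].

Isotropic scattering in a weak field can be solved completely, which checks both logarithms. Here $\tau_s=\tau$ and $K=\gamma\langle\cdots\rangle$. At $\omega\to0$ we have $G_0=1/(r-\gamma)$, and $S$ is $i\omega_cQ/2r^3$ multiplied by $1+\gamma G_0=r/(r-\gamma)$. With $b=r/\gamma=\sqrt{1+q^2\ell^2}$, Eq. (11) gives, to first order in $B$,

$$N=\frac{\omega\gamma}{Q^2}\left[b+1+2s-is\Omega\,\frac{b+1}{b^2}\right].$$

Hence, at any $d/\ell$,

$$\Theta=-\frac{4s\Omega}{3\zeta(3)}\,\frac{d^2}{\ell^2}\left\langle\int_0^\infty\frac{dq}{q}\left(\frac{qd}{\sinh qd}\right)^2\frac{(b+1)(b+1+2s)}{b^2\,|1+\eta|^2}\right\rangle_T .\tag{22}$$

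For $d\ll\ell$, between its two cutoffs, the integrand is $[(2+2s)/(b-1)-(1+2s)/b]\,db$. By Eq. (20) with $\beta=0$, the lower cutoff is $b-1=\omega\tau/\kappa d$. By Eq. (19), the upper cutoff is $\ln b=1+\ln(\ell/2d)$. Also,

$$\langle\ln(\omega/T)\rangle_T=\frac32-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}=0.353,$$

where $\gamma_E$ is Euler's constant. The bracket in Eq. (21) therefore becomes

$$\ln\frac{1.36\,\ell}{d}+2(1+s)\ln\frac{0.70\,\kappa d}{T\tau}.\tag{23}$$

### B. The $T\tau\gg1$ limit

When the scattering rates and $\omega_c$ are small compared with $T$ and $v/d$, Eq. (11) reduces to

$$Y={\rm Im}\chi\,(1+2\alpha u^2),\qquad u=\omega/qv<1.\tag{24}$$

The golden rule, Eq. (4), gives the same result independently.

The factor $u^2$ turns the weight $q^2$ of momentum transfer into the weight $\omega^2$ of energy transfer. The interlayer heat conductance per unit area carried by particle–hole pairs is [11]

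$$\mathcal K=\frac1{4\pi^2T^2}\int_0^\infty\! d\omega\int_0^\infty\! dq\;\frac{q\,\omega^2|W|^2\,{\rm Im}\chi_1\,{\rm Im}\chi_2}{\sinh^2(\omega/2T)} .$$

Inserting Eq. (24) in Eq. (3), we find for any $W$ and any $Td/v$

$$\rho_{21}^{yx}=\frac{T\,\mathcal K}{e_1e_2n_1n_2}\sum_{i=1,2}\frac{s_i\Omega_i}{v_i^2(1+\Omega_i^2)}+O(s_1s_2).\tag{25}$$

The last term is absent if either layer has constant $\tau$. Collision-damped plasmons, which can also carry heat [11], are not part of $\mathcal K$.

To evaluate the drag explicitly, we use $1/x=1-u^2-iu\sqrt{1-u^2}$. Then $N=u\sqrt{1-u^2}\,(1+2\alpha u^2)$, and with $y=\omega d/v$,

$$\rho_{21}=-\frac{2\rho_0}{3\zeta(3)}\left\langle\int_y^\infty\frac{t^3\,dt}{\sinh^2t}\left(1-\frac{y^2}{t^2}\right)\left(1+2\alpha\frac{y^2}{t^2}\right)^2\right\rangle_T .\tag{26}$$

For $y\ll1$, Eq. (19) shows that the imaginary part of the integral is

$$4y^2\,{\rm Im}\,\alpha\left[-\ln2y+\tfrac12+\tfrac12{\rm Re}\,\alpha\right].$$

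The mean of $\ln(\omega/T)$ with weight $\omega^4/\sinh^2(\omega/2T)$ is $\frac{25}{12}-\gamma_E+\zeta'(4)/\zeta(4)=1.442$. Thus, for $T\ll v/d$,

$$\Theta=-\frac{32\pi^2}{15\zeta(3)}\,\frac{s\Omega}{1+\Omega^2}\left(\frac{Td}{v}\right)^2\left[\ln\frac{v}{Td}-1.636+\frac{s}{2(1+\Omega^2)}\right].\tag{27}$$

This agrees with Eq. (18). Its ratio to Eq. (1) is $-8(k_Fd)^2/15\zeta(3)$ times the bracket.

For $T\gg v/d$ the thermal weight is flat. The $y$ integral in Eq. (26) is then proportional to $\int_0^1du\,(1-u^2)(1+2\alpha u^2)^2$, and the Hall drag angle saturates at

$$\arg\left(1+\tfrac45\alpha+\tfrac{12}{35}\alpha^2\right).\tag{28}$$

This value is independent of $T$ and $d$, consistent with the linear law noted in Ref. [4]. By Eq. (20), the plasmon correction to it is small when $(d/\ell)(Td/v)^2\ll1$.

### C. Intralayer collisions

Now let the intralayer electron–electron time $\tau_{ee}$ be arbitrary relative to $\tau$, with all rates small compared with $T\ll v/d$. We use Eqs. (3) and (4), which apply to any intralayer collision operator [8]. In this subsection we work to logarithmic accuracy and neglect exchange.

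The function $g$ now solves $[z(\varepsilon)+I]g=1$, where $I$ is the electron–electron operator on the first angular harmonic. Momentum conservation gives $I1=0$. With $\xi=\varepsilon-\varepsilon_F$, and with $z$ and $\gamma$ taken at $\varepsilon_F$,

$$g\simeq\frac1z\left[1+\frac{s\gamma}{\varepsilon_F}\,(z+I)^{-1}\xi\right].$$

The correction is odd in $\xi$, so to leading order it enters only the last term of Eq. (4).

The operator $I$ is dominated by collisions with $\omega/v\ll q\ll k_F$ [12]. In such a collision a carrier keeps its direction. Its partner moves parallel or antiparallel to it with equal probability, so the partner's contribution to the first harmonic cancels. What remains is energy exchange with a bath of spectral density proportional to $\omega$. In the scalar product $(h_1,h_2)=-\int d\xi\,(\partial_\xi f)h_1h_2$,

$$(h_1,Ih_2)\propto\int_0^\infty\frac{\omega\,d\omega}{\sinh^2(\omega/2T)}\int d\xi\,[f(\xi)-f(\xi+\omega)]\,\Delta h_1\,\Delta h_2,$$

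where $\Delta h=h(\xi+\omega)-h(\xi)$.

The coefficient of the logarithm in the Hall drag is this same form with $h_1=\xi$ and $h_2=g$. In that coefficient, $\alpha$ is therefore replaced by

$$\bar\alpha=s\gamma\,\frac{(I\xi,(z+I)^{-1}\xi)}{(I\xi,\xi)} .$$

We diagonalize $I$ by the Fourier method of Ref. [13]. Put $h=\varphi(\xi)\cosh(\xi/2T)$, and let $1/\tau_{ee}$ be the out-scattering rate at $\xi=0$. Then

$$\tau_{ee}I\varphi=\left(1+\frac{\xi^2}{\pi^2T^2}\right)\varphi-\frac1{\pi^2T^2}\int d\xi_1\,\frac{(\xi-\xi_1)\,\varphi(\xi_1)}{\sinh[(\xi-\xi_1)/2T]} .$$

In the variable $t$ conjugate to $\xi/\pi T$, this operator is $-\partial_t^2+1-2\,{\rm sech}^2t$. Apart from the even zero mode, its eigenfunctions are $(\tanh t-ip)e^{ipt}/\sqrt{2\pi(1+p^2)}$, with eigenvalues $1+p^2$.

The function $h=\xi$ transforms to a multiple of ${\rm sech}\,t\tanh t$, and

$$\int dt\;{\rm sech}\,t\,\tanh t\,(\tanh t+ip)\,e^{-ipt}=\frac\pi2(1+p^2)\,{\rm sech}\frac{\pi p}2 .$$

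Its spectral weight is thus proportional to $(1+p^2)\,{\rm sech}^2(\pi p/2)$. It follows that the factor $1/(1+\Omega^2)$ multiplying the logarithm in Eq. (27) becomes

$$\frac{15\pi}{128}\int_{-\infty}^\infty dp\;\frac{(1+p^2)^2\,{\rm sech}^2(\pi p/2)}{[1+(1+p^2)\tau/\tau_{ee}]^2+\Omega^2}.\tag{29}$$

This is positive and decreases monotonically with $\tau/\tau_{ee}$. For $\tau_{ee}\ll\tau$ it tends to $\frac{15}{32}(\tau_{ee}/\tau)^2$. Since $1/\tau_{ee}\propto T^2\ln(\varepsilon_F/T)$, the Hall transresistivity then levels off, and depends on $T$ only through logarithms.

## V. Discussion

The sign matters for experiments. For like charges and $s>0$, Eqs. (21) and (27) make $\rho_{21}^{yx}$ and $\rho_{11}^{yx}$ agree in sign. The Hall fields in the two wells then point the same way, whereas Eq. (1) makes them opposite. Leakage from the driving layer therefore cannot be excluded by the sign alone, as was suggested in Ref. [3].

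The signal is, however, much larger than expected. As an illustration, take the GaAs values of Ref. [3], $n=1.5\times10^{11}\,{\rm cm}^{-2}$, $s=0.4$ and $\Omega=1$, together with $d=50$ nm. Then $\varepsilon_F\simeq62$ K, $v/d\simeq26$ K and $\kappa d\simeq10$.

- At $T=1$ K, Eq. (27) gives $\Theta\simeq-9\times10^{-3}$, against $+5\times10^{-4}$ from Eq. (1).
- For $\ell=1\,\mu$m and $T=0.25$ K, the logarithms in Eq. (21) give $\Theta\approx-2\times10^{-2}$, against $+3\times10^{-5}$.

These figures are only indicative, since $k_Fd\simeq5$.

Our results share two restrictions with Ref. [3]. They are of second order in $W$, and third-order drag [14] can compete at the lowest temperatures. They also omit quantum corrections in $1/k_F\ell$, whose Hall part we have not calculated.

In summary, Hu's conclusion that Hall drag measures the energy dependence of $\tau$ stands, but its size, sign and temperature dependence change. For $k_Fd\gg1$ the angle is set by $(d/\ell)^2$ and $(Td/v)^2$ rather than by $(T/\varepsilon_F)^2$. The Hall transresistivity crosses over from $T^2\ln(1/T)$ to $T^4\ln(1/T)$ near $T\tau\sim1$, and in the second regime it measures the exchange of heat between the wells.
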